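\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cm}{\mathcal{C}^m}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Failure of smooth approximation]{On the failure of smooth approximation of Lipschitz mappings between Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a separable Banach space with a $C^\infty$ smooth norm and let $Z$ be a Banach space. We show that a Lipschitz mapping $f:X\to Z$ need not be a uniform limit of Lipschitz, Fr\'echet differentiable mappings, and that a $C^m$ smooth mapping need not be approximable, together with its first derivative, by $C^{m+1}$ smooth mappings. In the examples $Z$ is a subspace of $c_0$, and $X$ is either (i) a subspace of $\ell_4$ or (ii) a subspace of $c_0$. We also find a subspace of $c_0$ on which, for every $m\ge 2$, some real-valued $C^m$ smooth function cannot be approximated together with two derivatives by $C^\infty$ smooth functions, even on a compact set.
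\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to decide whether the approximation hypothesis behind the extension theorems of \cite{AFK} and \cite{JS} follows from the smoothness of the domain. Suppose that $X$ is a separable Banach space with a $C^\infty$ smooth norm and that $Z$ is any Banach space. Is every Lipschitz mapping $f:X\to Z$ a uniform limit of smooth \emph{Lipschitz} mappings? If $f$ is $C^1$ smooth, can $f$ and $f'$ be approximated simultaneously by a $C^\infty$ smooth mapping and its derivative? We prove that both answers are negative.

All spaces are real, all subspaces are closed, and derivatives are taken in the Fr\'echet sense. We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and $B$ for the open unit ball of $X$. The Lipschitz constant of $f$ is $\Lip(f)$, and $\|g\|_K:=\sup_{x\in K}\|g(x)\|$. The inner product and the Euclidean norm of $\Real^n$ are $a\cdot b$ and $|a|$. The two kinds of approximation that we study are the following; the name of the first one is taken from \cite{JS}.

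\begin{defn}
Let $X$ and $Z$ be Banach spaces.
\begin{enumerate}
\item The pair $(X,Z)$ has \textbf{property (A)} if, for some constant $C$, each Lipschitz mapping $f:X\to Z$ is a uniform limit of $C^1$ smooth mappings with Lipschitz constants at most $C\Lip(f)$.
\item A $C^j$ smooth mapping $f:X\to Z$ is \textbf{$C^j$-finely approximable} by $C^k$ smooth mappings if, for each continuous $\varepsilon:X\to(0,\infty)$, some $C^k$ smooth $g:X\to Z$ satisfies $\|f^{(i)}(x)-g^{(i)}(x)\|<\varepsilon(x)$ for all $x\in X$ and $0\le i\le j$.
\end{enumerate}
\end{defn}

In finite dimensions, fine approximation of every order goes back to H.~Whitney \cite{Whitney}. R.~Bonic and J.~Frampton \cite{BF} obtained smooth approximation of continuous mappings on every separable space with a smooth bump function. N.~Moulis \cite{Moulis} proved $C^1$-fine approximation on $c_0$ and on $\ell_p$, $1<p<\infty$. She also showed that $C^{2j-1}$ smooth mappings on $\ell_2$ are $C^j$-finely approximable by $C^\infty$ smooth ones. Her first result was extended to smooth spaces with an unconditional basis in \cite{AFGJL}, and Lipschitz approximation on such spaces was studied by R.~Fry \cite{Fry}.

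For a separable space $X$ with a Lipschitz, $C^k$ smooth bump function, the most general result is due to P.~H\'ajek and M.~Johanis (\cite{HJ}, \cite[Chapter 7]{HJbook}). It gives property (A), and $C^1$-fine approximation by $C^k$ smooth mappings, provided that $X$ has an unconditional basis or that one of $X$, $Z$ is an absolute Lipschitz retract (for instance, $Z=\Real$ or $Z=c_0$). As far as we know, it has remained open whether this proviso can be removed. The known pairs are listed in \cite{JZ}, and recent positive results on analytic approximation can be found in \cite{Wang}.

In Section 4 we take from \cite{JS} the use of nets to pass between approximation and extension. The idea of the main proofs is that a smooth solution, once differentiated, yields bounded operators, so that linear theory can forbid its existence. In our case the linear obstruction is the trace estimate of P.~Enflo \cite{Enflo} and A.\,M.~Davie \cite{Davie}. By itself it gives no contradiction, because the derivative of a smooth mapping need not be compact. The new step is a Gaussian integration by parts (Lemma \ref{lem:conservation}), which transfers the trace estimate to \emph{nonlinear} test functions. These can be chosen so that polynomials hardly see them, a phenomenon related to the examples of A.\,S.~Nemirovskii and S.\,M.~Semenov \cite{NS}. Our target spaces are small versions of the Lipschitz-free space, whose connection with the bounded approximation property is due to G.~Godefroy and N.\,J.~Kalton \cite{GK}.

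\begin{rem}
\begin{enumerate}
\item Fr\'echet differentiability is essential in our results. On a separable space, every Lipschitz mapping is a uniform limit of G\^ateaux differentiable mappings with the same Lipschitz bound \cite{Johanis}.
\item We show that fine approximation fails at order one for mappings and at order two for real-valued functions. By \cite{BF} and \cite{HJ}, neither order can be lowered.
\item Our obstructions are visible on a compact set. This cannot happen when $X$ has the bounded approximation property, since one can then compose with a finite rank operator and convolve. We do not know whether $(X,Z)$ has property (A) for every $Z$ when $X^*$ is separable and $X$ has a Schauder basis.
\end{enumerate}
\end{rem}

In Section 2 we construct a pair $(X,Z)$ of separable spaces with $C^\infty$ smooth norms which fails property (A). For the same pair and every $m\ge1$, we find a $C^m$ smooth mapping which is not $C^1$-finely approximable by $C^{m+1}$ smooth mappings. Thus no finite loss of derivatives, as in the theorem of Moulis, restores the approximation.

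In Section 3 we prove that $C^2$-fine approximation of real-valued functions fails on a subspace of $c_0$.

In Section 4 we return to extension. We give Whitney data on a convergent sequence which have a Lipschitz extension but no $C^1$ smooth one, and data which have a $C^1$ smooth extension but none that is $C^2$ smooth off the sequence.

\section{On smooth approximation of mappings}

Our two main theorems are the following.

\begin{thm}\label{thm:Lipschitz}
There are a subspace $X$ of $\ell_4$, a subspace $Z$ of $c_0$, a compact convex set $K\subset B$ and a Lipschitz mapping $f_0:X\to Z$, vanishing outside $B$, such that:
\begin{enumerate}
\item[(i)] $\|f_0-g\|_B\ge1$ for every Lipschitz and differentiable mapping $g:B\to Z$;
\item[(ii)] if $g_n$ are $Z$-valued mappings, differentiable on neighborhoods of $K$, and $\|f_0-g_n\|_K\to0$, then $\|g_n'\|_K\to\infty$.
\end{enumerate}
In particular, $(X,Z)$ fails property (A). The same holds for a space $X$ isomorphic to a subspace of $c_0$.
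\end{thm}

\begin{thm}\label{thm:fine}
In both cases of Theorem \ref{thm:Lipschitz}, the same $X$, $Z$ and $K$ can be taken to have the following property. For every $m\ge1$ there is a Lipschitz, $C^m$ smooth mapping $f_m:X\to Z$, vanishing outside $B$, such that $\|g_n'\|_K\to\infty$ whenever $g_n$ are $Z$-valued mappings, $C^{m+1}$ smooth on neighborhoods of $K$, with $\|f_m-g_n\|_K\to0$.

In particular, $f_m$ is not $C^1$-finely approximable by $C^{m+1}$ smooth mappings.
\end{thm}

We shall define a sequence of averages $I_k(g)$, each depending only on the values of $g$. They equal $1$ for the mapping to be approximated. They change very little from $k$ to $k+1$ if $g'$ is bounded, and they tend to $0$ if $g$ is smooth enough.

The first lemma is a real version of Davie's construction (\cite{Davie}, see also \cite[Section 2.d]{LT}). We include the proof because we need its quantitative form. Put $n_k:=4^k$, and let $\gamma_k$ be the centered Gaussian measure on $\Real^{n_k}$ with covariance $n_k^{-1}\mathrm{Id}$.

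\begin{lem}\label{lem:space}
There is a Banach space $X$, which can be taken either to be a subspace of $\ell_4$ or to be isomorphic to a subspace of $c_0$, with a biorthogonal system $\{e_{k,j},e_{k,j}^*: k\ge1,\ 1\le j\le n_k\}$ whose vectors have dense span and which has the following properties. Write
\[
U_ka:=\sum_j a_je_{k,j}\quad(a\in\Real^{n_k}),\qquad R_kx:=(e^*_{k,j}(x))_j\in\Real^{n_k}\quad (x\in X),
\]
and let $H_k\subset X^*$ be the span of all the functionals $e^*_{k,j}$ and $e^*_{k+1,j}$.
\begin{enumerate}
\item[(i)] $\|e_{k,j}\|\le2$ and $\|R_k\|\le1$.
\item[(ii)] $\int\|U_ka\|^4\,d\gamma_k(a)\le6$.
\item[(iii)] If $\Gamma$ is a bounded bilinear form on $X\times H_k$ and $\tau_l(\Gamma):=n_l^{-1}\sum_j\Gamma(e_{l,j},e^*_{l,j})$ for $l=k,k+1$, then
\[
|\tau_{k+1}(\Gamma)-\tau_k(\Gamma)|\le 50\,k\,2^{-k/2}\|\Gamma\|.
\]
\item[(iv)] There is a Lipschitz, $C^\infty$ smooth function $\beta:X\to[0,1]$ which equals $1$ on $\frac14B$ and vanishes outside $\frac34B$.
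\end{enumerate}
\end{lem}

\begin{proof}
For $k\ge0$ let $q=2^{k+2}$, and let $\Omega_k$ be the plane $\mathbb F_q^2$ with its uniform probability. Thus $|\Omega_k|=16n_k$. The characters $\chi_c(\omega)=(-1)^{\operatorname{Tr}(c_1\omega_1+c_2\omega_2)}$, $c\in\mathbb F_q^2$, are orthonormal. List the nonzero points $c$ by running through the $q+1$ lines through the origin, one after another. If $\omega\ne0$, the sum of $\chi_c(\omega)$ over a punctured line is $q-1$ for exactly one line and $-1$ for the others. A segment of the list consists of whole punctured lines and at most two incomplete ones. Hence the sum of $\chi_c(\omega)$ over any segment has modulus at most $3q$.

Let $u_{k,j}$, $j\le n_k$, be the first $n_k$ characters of the list, and let $v_{k,j}$, $j\le n_{k+1}$, be the next $n_{k+1}$. For all $\omega,\omega'\in\Omega_k$ we have
\begin{equation}\label{eq:same}
\Big|\frac1{n_{k+1}}\sum_jv_{k,j}(\omega)v_{k,j}(\omega')-\frac1{n_k}\sum_ju_{k,j}(\omega)u_{k,j}(\omega')\Big|\le15\cdot2^{-k}.
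\end{equation}
Indeed, the left side vanishes if $\omega=\omega'$, and otherwise the preceding bound applies at $\omega+\omega'\neq0$. Multiplying the $u_{k,j}$ by signs does not affect \eqref{eq:same}. For $k\ge1$ we choose the signs so that
\begin{equation}\label{eq:cross}
\Big|\frac1{n_k}\sum_jv_{k-1,j}(\omega')u_{k,j}(\omega)\Big|\le4k\,2^{-k}\qquad(\omega'\in\Omega_{k-1},\ \omega\in\Omega_k).
\end{equation}
This is possible because, by Hoeffding's inequality, random signs violate \eqref{eq:cross} with probability at most $2|\Omega_{k-1}||\Omega_k|e^{-8k^2}=128\cdot16^ke^{-8k^2}<1$.

Let $E$ be either the $\ell_4$-sum or the $c_0$-sum of the finite-dimensional spaces $L_4(\Omega_k)$, $k\ge0$. The first is isometric to $\ell_4$ and the second is isomorphic to a subspace of $c_0$. We regard $x=(x_k)\in E$ as a function on the disjoint union of the $\Omega_k$. Put $e_{k,j}:=v_{k-1,j}+u_{k,j}$ and let $X$ be the closed span of these vectors. For $x\in X$ define
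\begin{equation}\label{eq:functionals}
e_{k,j}^*(x):=\int_{\Omega_k}x\,u_{k,j}=\int_{\Omega_{k-1}}x\,v_{k-1,j}.
\end{equation}
The equality of the two integrals and the biorthogonality are checked on the vectors $e_{l,i}$. Property (i) follows from the triangle and Bessel inequalities. Under $\gamma_k$, the value of $U_ka$ at each point of $\Omega_{k-1}\cup\Omega_k$ is a standard normal variable, with fourth moment $3$. This gives (ii).

For $\omega\in\Omega_k$, the evaluation $\delta_\omega\in X^*$ belongs to $H_k$, since every $x\in X$ agrees on $\Omega_k$ with a combination of the $u_{k,j}$ and the $v_{k,j}$. Also $\|\delta_\omega\|\le|\Omega_k|^{1/4}=2\cdot2^{k/2}$. By \eqref{eq:functionals},
\[
\tau_{k+1}(\Gamma)-\tau_k(\Gamma)=\int_{\Omega_k}\Gamma(w_\omega,\delta_\omega)\,d\omega,
\]
where
\[
w_\omega:=\frac1{n_{k+1}}\sum_jv_{k,j}(\omega)e_{k+1,j}-\frac1{n_k}\sum_ju_{k,j}(\omega)e_{k,j}.
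\]
The function $w_\omega$ is bounded on $\Omega_k$ by \eqref{eq:same}, is bounded on $\Omega_{k\pm1}$ by \eqref{eq:cross}, and vanishes elsewhere. So $\|w_\omega\|\le(4k+15+2(k+1))2^{-k}\le23k\,2^{-k}$, and (iii) follows.

Finally, $E$ has a norm $N$ which is $C^\infty$ smooth off the origin and satisfies $\|x\|\le N(x)\le2\|x\|$. In the first case take the given norm. In the second case use Kuiper's construction (see \cite{BF}): let $\eta$ be a convex $C^\infty$ smooth function with $\eta=0$ on $(-\infty,\frac1{16}]$ and $\eta(1)=1$, and let $N$ be the Minkowski functional of $\{x:\sum_k\eta(\|x_k\|^4)\le1\}$. The sum is locally finite, so the implicit function theorem applies. A suitable function of $N$ satisfies (iv).
\end{proof}

From now on $X$ is one of these two spaces. Next we truncate the Gaussian measures.

\begin{lem}\label{lem:measure}
Let $k\ge4$ and $S_k:=\{a\in\Real^{n_k}:|a|\le2,\ \|U_ka\|\le3\}$. There is a probability measure $\mu_k\le2\gamma_k$, concentrated on $\{a\in S_k:|a|\ge\frac12\}$, such that every Lipschitz vector field $V:S_k\to\Real^{n_k}$ satisfies
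\[
\Big|\int\Big(a\cdot V(a)-\frac1{n_k}\dive V(a)\Big)\,d\mu_k(a)\Big|\le4\cdot2^{-k}\sup_{S_k}|V|.
\]
\end{lem}

\begin{proof}
Let $\rho(a)$ be the positive part of $\min\{1,\ 4|a|-2,\ 4-2|a|,\ 3-\|U_ka\|\}$. Since $\|U_k\|\le2\sqrt{n_k}$, we have $\Lip(\rho)\le2\sqrt{n_k}$. Moreover, $\rho(a)=1$ unless $\|U_ka\|>2$ or $\big||a|^2-1\big|>\frac7{16}$. The first event has $\gamma_k$-measure at most $\frac38$, by Lemma \ref{lem:space}(ii). The second has measure less than $\frac18$, because $|a|^2$ has mean $1$ and variance $2/n_k$. Hence $\mu_k:=c\rho\gamma_k$ is a probability for some $c\le2$.

The field $\rho V$, extended by zero, is Lipschitz and has compact support. Integration by parts gives
\[
\int(a\cdot V)\rho\,d\gamma_k=\frac1{n_k}\int(\rho\dive V+\nabla\rho\cdot V)\,d\gamma_k,
\]
and it remains to multiply by $c$.
\end{proof}

Let us now introduce the compact sets and the test functions. Fix an integer $\nu\ge4$. For $k\ge\nu$ and $\ba=(a_k)\in\prod_{k\ge\nu}S_k$ put
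\[
t_k:=\frac1{20(k-\nu+1)^2},\qquad x(\ba):=\sum_{k\ge\nu}t_kU_ka_k .
\]
The set $K_\nu$ of all the points $x(\ba)$ is compact and convex. It lies in $\frac14B$, since $3\sum t_k=\pi^2/40$. Whatever the value of $\nu$, we have
\begin{equation}\label{eq:t}
t_k^{-1}\le t_{k+1}^{-1}\le20k^2\qquad(k\ge\nu).
\end{equation}
Let $\mu$ be the product of the measures $\mu_k$, $k\ge\nu$.

For $k\ge1$, let $\D_k$ be the space of functions on $B$ of the form $\psi(y)=\Psi(R_ky,R_{k+1}y)$, where $\Psi$ is $C^\infty$ smooth on $\Real^{n_k}\times\Real^{n_{k+1}}$ and $\Psi(0,0)=0$. Let $\D$ be the linear span of $\bigcup_k\D_k$, and write $\|\psi\|_{(r)}:=\max_{1\le i\le r}\|\psi^{(i)}\|_B$. Fix a $C^\infty$ smooth function $\phi$ on $\Real$ with $\phi=0$ on $(-\infty,\frac18]$ and $\phi=1$ on $[\frac14,\infty)$. Define
\[
\varphi_{k,a}(y):=\phi\big(t_k^{-1}\,a\cdot R_ky\big)\qquad(k\ge\nu,\ a\in S_k).
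\]
Then $\varphi_{k,a}\in\D_{k-1}\cap\D_k$ and $\|\varphi_{k,a}\|_{(r)}\le C_rt_k^{-r}$, where $C_r$ depends only on $r$.

In the next three lemmas, $Z$ is a Banach space and $\langle\cdot,\cdot\rangle$ is a bilinear form on $Z\times\D$. We assume that, for some integers $r,d\ge1$, some $\Lambda\ge1$, all $k\ge\nu$ and all $z\in Z$,
\begin{enumerate}
\item[(P1)] $|\langle z,\psi\rangle|\le\Lambda k\,\|z\|\,\|\psi\|_{(r)}$ for every $\psi\in\D_k$, and
\item[(P2)] $|\langle z,\varphi_{k,a}\rangle|\le\Lambda t_k^{-d}\|z\|$ for every $a\in S_k$.
\end{enumerate}
For a continuous mapping $g:K_\nu\to Z$ and $k\ge\nu$ we set
\[
I_k(g):=\int\big\langle g(x(\ba)),\varphi_{k,a_k}\big\rangle\,d\mu(\ba).
\]

\begin{lem}\label{lem:conservation}
Let $g$ be a $Z$-valued mapping, differentiable on a neighborhood of $K_\nu$, with $M:=\|g\|_{K_\nu}+\|g'\|_{K_\nu}<\infty$. Then
\[
|I_{k+1}(g)-I_k(g)|\le C\,k^{2r+5}\,2^{-k/2}M\qquad(k\ge\nu),
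\]
where $C$ depends only on $r$ and $\Lambda$.
\end{lem}

\begin{proof}
Fix $k$, write $x=x(\ba)$, and let $l$ stand for $k$ or $k+1$. Consider the functionals $\xi_l(y):=t_l^{-1}a_l\cdot R_ly$. By \eqref{eq:t}, $\|\xi_l\|\le40k^2$. The function
\[
\theta(s_k,s_{k+1}):=\int_0^1\phi'\big((1-\lambda)s_k+\lambda s_{k+1}\big)\,d\lambda
\]
and each of its derivatives are bounded on $\Real^2$. Put $\Theta:=\theta(\xi_k,\xi_{k+1})$ and $\Theta_l:=\frac{\partial\theta}{\partial s_l}(\xi_k,\xi_{k+1})$. These are functions on $B$ which depend on the parameters $a_k$ and $a_{k+1}$, and
\begin{equation}\label{eq:difference}
\varphi_{k+1,a_{k+1}}-\varphi_{k,a_k}=\Theta\,\xi_{k+1}-\Theta\,\xi_k.
\end{equation}
Let $q_l(y):=|R_ly|^2=\sum_je^*_{l,j}(y)^2$. The functions $\Theta y^*$, for $y^*\in H_k$, and $\Theta_lq_l$ belong to $\D_k$. Since $\|R_l\|\le1$, the Leibniz rule gives
\begin{equation}\label{eq:norms}
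\|\Theta y^*\|_{(r)}\le Ck^{2r}\|y^*\|_{X^*},\qquad\|\Theta_lq_l\|_{(r)}\le Ck^{2r}.
\end{equation}
By (P1), the bilinear form
\[
\Gamma_\ba(h,y^*):=\langle g'(x)h,\Theta y^*\rangle\qquad(h\in X,\ y^*\in H_k)
\]
has norm at most $Ck^{2r+1}M$. For fixed $h$ and $y^*$ it is a Borel function of $\ba$, being a pointwise limit of continuous difference quotients.

Freeze all the coordinates of $\ba$ except $a_l$, and consider the vector field $V$ on $S_l$ with components
\[
V_j(a_l):=t_l^{-1}\langle g(x),\Theta e^*_{l,j}\rangle .
\]
Then $a_l\cdot V=\langle g(x),\Theta\xi_l\rangle$. For $|w|=1$ the functional $\sum_jw_je^*_{l,j}$ has norm at most $1$. So (P1), \eqref{eq:t} and \eqref{eq:norms} give $|V|\le Ck^{2r+3}M$.

The field $V$ is Lipschitz and differentiable. Indeed, $g$ is differentiable and is Lipschitz on the convex set $K_\nu$, while $a_l\mapsto\Theta e^*_{l,j}$ is a $C^1$ smooth mapping into $(\D_k,\|\cdot\|_{(r)})$. The derivatives of $x$ and of $\Theta$ with respect to the $j$-th coordinate of $a_l$ are $t_le_{l,j}$ and $t_l^{-1}\Theta_le^*_{l,j}$, respectively. Therefore
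\[
\frac1{n_l}\dive V=\tau_l(\Gamma_\ba)+\frac1{n_lt_l^2}\langle g(x),\Theta_lq_l\rangle .
\]
The last term has modulus at most $Ck^{2r+5}4^{-k}M$. We apply Lemma \ref{lem:measure} and then integrate over the frozen coordinates, which yields
\[
\Big|\int\langle g(x),\Theta\xi_l\rangle\,d\mu-\int\tau_l(\Gamma_\ba)\,d\mu\Big|\le Ck^{2r+5}2^{-k}M.
\]
The form $\Gamma_\ba$ is the same for $l=k$ and for $l=k+1$. Thus, by \eqref{eq:difference},
\[
|I_{k+1}(g)-I_k(g)|\le\int|\tau_{k+1}(\Gamma_\ba)-\tau_k(\Gamma_\ba)|\,d\mu+Ck^{2r+5}2^{-k}M,
\]
and Lemma \ref{lem:space}(iii) completes the proof.
\end{proof}

\begin{lem}\label{lem:vanishing}
Let $g$ be a $Z$-valued mapping, $d$ times differentiable on a neighborhood of $K_\nu$, with $\|g^{(d)}\|_{K_\nu}<\infty$. Then $I_k(g)\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $M$ bound $g,g',\dots,g^{(d)}$ on $K_\nu$. Replacing $a_k$ by an independent copy $b$, we obtain $I_k(g)=\int J_k\,d\mu$, where
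\[
J_k(\ba):=\int\langle g(x+h_b),\varphi_{k,b}\rangle\,d\mu_k(b),\qquad x=x(\ba),\quad h_b:=t_kU_k(b-a_k).
\]
By dominated convergence, it suffices to show that the $J_k$ are uniformly bounded and tend to $0$ pointwise.

Note that $x+h_b\in K_\nu$ and $\|h_b\|\le6t_k$. Let $P$ be the Taylor polynomial of degree $d$ of $g$ at $x$. Since $K_\nu$ is convex, Taylor's theorem shows that the numbers
\[
\varepsilon_k(\ba):=t_k^{-d}\sup_{b\in S_k}\|g(x+h_b)-P(h_b)\|
\]
are bounded by $2\cdot6^dM$ and tend to $0$ for each $\ba$. By (P2), the remainder $g(x+h_b)-P(h_b)$ contributes at most $\Lambda\varepsilon_k(\ba)$ to $|J_k(\ba)|$.

Now we estimate the contribution of $P$. We have $h_b=\sum_jb_jt_ke_{k,j}-t_kU_ka_k$, and the norms of the vectors $t_ke_{k,j}$ and $t_kU_ka_k$ add up to at most $t_k(2n_k+3)\le n_k$. Expanding by multilinearity, we get
\[
P(h_b)=\sum_{|\alpha|\le d}b^\alpha z_\alpha,\qquad\sum_\alpha\|z_\alpha\|\le3Mn_k^d,
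\]
with $z_\alpha\in Z$ independent of $b$. The integrals $\psi_\alpha:=\int b^\alpha\varphi_{k,b}\,d\mu_k(b)$ belong to $\D_k$ and converge in the norm $\|\cdot\|_{(r)}$. So the contribution of $P$ is $\sum_\alpha\langle z_\alpha,\psi_\alpha\rangle$.

Fix $y\in B$. All the derivatives of $\varphi_{k,b}$ vanish at $y$ unless $b\cdot R_ky\ge t_k/8$. As $|R_ky|\le1$ and $\mu_k\le2\gamma_k$, this event has $\mu_k$-measure at most $2\exp(-n_kt_k^2/128)$. Hence
\[
\|\psi_\alpha\|_{(r)}\le2^{d+1}C_rt_k^{-r}\exp(-n_kt_k^2/128).
\]
By (P1) and \eqref{eq:t}, the contribution of $P$ is at most a constant times $k^{2r+1}4^{kd}\exp(-c\,4^k/k^4)$, with $c>0$. This tends to $0$, uniformly in $\ba$.
\end{proof}

\begin{lem}\label{lem:key}
Let $f:K_\nu\to Z$ be a continuous mapping such that $\langle f(x),\psi\rangle=\psi(x)$ for all $x\in K_\nu$ and $\psi\in\D$. If $g$ is as in Lemma \ref{lem:vanishing}, then
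\begin{equation}\label{eq:key}
1\le\Lambda t_k^{-d}\|f-g\|_{K_\nu}+C\,2^{-k/3}\big(\|g\|_{K_\nu}+\|g'\|_{K_\nu}\big)\qquad(k\ge\nu),
\end{equation}
where $C$ depends only on $r$ and $\Lambda$. Consequently, if $g_n$ are such mappings and $\|f-g_n\|_{K_\nu}\to0$, then $\|g_n'\|_{K_\nu}\to\infty$.
\end{lem}

\begin{proof}
Since $R_kx(\ba)=t_ka_k$, we have $\varphi_{k,a_k}(x(\ba))=\phi(|a_k|^2)=1$ for $\mu$-almost every $\ba$. Thus $1=I_k(f)=I_k(f-g)+I_k(g)$. The first summand is estimated by (P2). By Lemma \ref{lem:vanishing},
\[
I_k(g)=\sum_{l\ge k}\big(I_l(g)-I_{l+1}(g)\big),
\]
and Lemma \ref{lem:conservation} gives \eqref{eq:key}. If $\|g_n'\|_{K_\nu}$ had a bounded subsequence, we could let $n\to\infty$ along it and then $k\to\infty$ in \eqref{eq:key}, obtaining $1\le0$.
\end{proof}

It remains to produce $Z$ and $f$. We shall use Grothendieck's description of compact sets (see \cite[Proposition 1.e.2]{LT}) in the following form.

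\begin{lem}\label{lem:null}
Let $Q$ be a totally bounded subset of the closed unit ball of a Banach space. There is a null sequence $(\psi_i)$ in that ball such that each element of $Q$ can be written as $\sum_i\lambda_i\psi_i$ with $\sum_i|\lambda_i|\le4$.
\end{lem}

\begin{proof}
Let $N_0=\{0\}$, and let $N_i$ be a finite $4^{-i}$-net of $Q$ for $i\ge1$. List the vectors $2^{i-1}(s'-s)$ with $i\ge0$, $s\in N_i$, $s'\in N_{i+1}$ and $\|s'-s\|\le2\cdot4^{-i}$. Each element of $Q$ is a telescoping sum of such vectors, with coefficients $2^{1-i}$.
\end{proof}

For $m\ge1$, let $\Cm$ be the Banach space of all $C^m$ smooth functions $\psi$ on $B$ with $\psi(0)=0$ and $\|\psi\|_{(m)}<\infty$. Put
\[
Q_{m,k}:=\{\psi\in\D_k:\ \|\psi\|_{(m)}\le1,\ \|\psi\|_{(m+1)}\le k^2\}.
\]
The functions in $\D_k$ factor through the open unit ball of the finite-dimensional quotient $X/(\ker R_k\cap\ker R_{k+1})$, and the norms of their derivatives are unchanged by this factorization. So $Q_{m,k}$ is totally bounded in $\Cm$, by the Arzel\`a--Ascoli theorem. Furthermore,
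\begin{equation}\label{eq:Q}
\psi\in\|\psi\|_{(m+1)}\,Q_{m,k}\quad(\psi\in\D_k),\qquad\varphi_{k,a}\in C_m'\,t_k^{-m}\,Q_{m,k}\quad(a\in S_k).
\end{equation}
The second inclusion follows from \eqref{eq:t}, and $C_m'$ depends only on $m$.

\medskip

\noindent{\em Proofs of Theorems \ref{thm:Lipschitz} and \ref{thm:fine}.}
Let $(\psi^m_{k,i})_i$ be the sequence in $\Cm$ given by Lemma \ref{lem:null} for $Q_{m,k}$. For $x\in B$ define
\[
\widetilde f_0(x):=\big(\psi^1_{k,i}(x)\big)_{k,i},\qquad\widetilde f_m(x):=\big(k^{-1}\psi^m_{k,i}(x)\big)_{k,i}\quad(m\ge1).
\]
For $m\ge1$ the norms $\|k^{-1}\psi^m_{k,i}\|_{(m)}$ form an element of $c_0(\Natural^2)$. Hence $\widetilde f_m$ is a $1$-Lipschitz, $C^m$ smooth mapping into $c_0(\Natural^2)$.

The mapping $\widetilde f_0$ is $1$-Lipschitz into $\ell_\infty(\Natural^2)$, and it also takes its values in $c_0(\Natural^2)$. Indeed, the proof of Lemma \ref{lem:null}, with nets chosen inside $Q_{1,k}$, gives $\psi^1_{k,i}\in\D_k$. If $x\in B$ is a finite combination of the $e_{l,j}$, then $\psi^1_{k,i}(x)=\psi^1_{k,i}(0)=0$ for all large $k$ and all $i$, and so $\widetilde f_0(x)\in c_0(\Natural^2)$. Such points are dense in $B$.

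For $m\ge0$, let $Z_m\subset c_0(\Natural^2)$ be the closed span of $\widetilde f_m(B)$. Given a finite sum $z=\sum_sc_s\widetilde f_m(x_s)$ and $\psi\in\D$, put
\[
\langle z,\psi\rangle_m:=\sum_sc_s\psi(x_s).
\]
Expanding $\psi$ as in Lemma \ref{lem:null}, we find that
\begin{equation}\label{eq:pairing}
\begin{aligned}
|\langle z,\psi\rangle_0|&\le4\|z\|&&\text{for }\psi\in Q_{1,k},\\
|\langle z,\psi\rangle_m|&\le4k\|z\|&&\text{for }\psi\in Q_{m,k},\ m\ge1.
\end{aligned}
\end{equation}
For each $m\ge1$ the sets $Q_{m,k}$, $k\geq 1$, span $\D$. So each of our forms is well defined and extends, by continuity in $z$, to a bilinear form on $Z_m\times\D$.

Let $Z$ be the $c_0$-sum of the spaces $Z_m$, $m\ge0$, which is a subspace of $c_0$. We extend $\langle\cdot,\cdot\rangle_m$ to $Z\times\D$ by composing with the projection onto $Z_m$. Put $K:=K_4$ and $f_m:=\beta\widetilde f_m$, extended by zero outside $B$. Each $f_m:X\to Z$ is Lipschitz, and it is $C^m$ smooth if $m\ge1$. On every $K_\nu$ it satisfies $\langle f_m(x),\psi\rangle_m=\psi(x)$.

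By \eqref{eq:Q} and \eqref{eq:pairing}, the form $\langle\cdot,\cdot\rangle_0$ satisfies (P1) and (P2) with $r=2$, $d=1$ and a constant $\Lambda$ which does not depend on $\nu$. Lemma \ref{lem:key} with $\nu=4$ gives Theorem \ref{thm:Lipschitz}(ii). Now let $g:B\to Z$ be Lipschitz and differentiable. Inequality \eqref{eq:key} with $k=\nu$ gives
\[
1\le20\Lambda\|f_0-g\|_B+C\,2^{-\nu/3}\big(\|g\|_B+\Lip(g)\big)\qquad\text{for every }\nu\ge4 .
\]
Therefore $\|f_0-g\|_B\ge1/(20\Lambda)$. Replacing $f_0$ by $20\Lambda f_0$, we obtain Theorem \ref{thm:Lipschitz}(i).

Finally, let $m\ge1$ and $\nu=4$, so that $k\le t_k^{-1}$ for $k\ge4$. By \eqref{eq:Q} and \eqref{eq:pairing}, the form $\langle\cdot,\cdot\rangle_m$ satisfies (P1) and (P2) with $r=d=m+1$. A $C^{m+1}$ smooth mapping has bounded derivative of order $m+1$ on the compact set $K$. So Lemma \ref{lem:key} gives Theorem \ref{thm:fine}.
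\qed

\medskip

The two spaces can be merged into one.

\begin{cor}
There is a space $G$, isomorphic to a subspace of $c_0$, such that $(G,G)$ fails property (A). For every $m\ge1$, some bi-Lipschitz $C^m$ diffeomorphism of $G$ is not $C^1$-finely approximable by $C^{m+1}$ smooth mappings.
\end{cor}

\begin{proof}
Take $X$ isomorphic to a subspace of $c_0$ and $G:=X\oplus Z$. Consider the mappings $(x,z)\mapsto(x,z+f_m(x))$, $m\ge0$. An approximation of one of them, restricted to $X$ and projected onto $Z$, is an approximation of $f_m$ of the same kind.
\end{proof}

\section{On real-valued functions}

Lemma \ref{lem:key} can also be applied to a partial derivative of a real-valued function. This moves the obstruction from order one to order two.

\begin{thm}\label{thm:scalar}
There are a space $W$, isomorphic to a subspace of $c_0$, and a compact convex set $K'\subset W$ with the following property. For every $m\ge2$ there is a $C^m$ smooth function $F:W\to\Real$ such that $\|G_n''\|_{K'}\to\infty$ whenever $G_n$ are real-valued functions, $C^{m+2}$ smooth on neighborhoods of $K'$, with $\|F'-G_n'\|_{K'}\to0$.
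\end{thm}

\begin{proof}
Take $X$ isomorphic to a subspace of $c_0$, $\nu=4$ and $K=K_4$, and fix $m\ge2$. We first factor the inclusion $\D\subset\Cm$ through a subspace of $c_0$, by the argument of T.~Terzio\u{g}lu \cite{Terzioglu}.

The convex hull $Q$ of $\bigcup_kk^{-1}Q_{m,k}$ is symmetric and absorbing in $\D$, and it is a totally bounded subset of the closed unit ball of $\Cm$. Let $\mathcal E$ be $\D$ normed by the Minkowski functional of $Q$. The inclusion $\mathcal E\to\Cm$ is compact and has norm at most $1$. By Schauder's theorem, so is its adjoint. Apply Lemma \ref{lem:null} to the image under the adjoint of the unit ball of $(\Cm)^*$. We obtain a null sequence $(\ell_i)$ in the unit ball of $\mathcal E^*$ such that
\[
\|\psi\|_{(m)}\le4\sup_i|\ell_i(\psi)|\qquad(\psi\in\D).
\]
Put $J\psi:=(\ell_i(\psi))_i\in c_0$, and let $Y_m$ be the closure of $J(\D)$. Then there is a bounded operator $T:Y_m\to\Cm$ with $TJ\psi=\psi$ for all $\psi\in\D$. Also, $\|J\psi\|\le k$ for $\psi\in Q_{m,k}$.

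On $X\oplus Y_m$ define $F(x,v):=\beta(x)\,(Tv)(x)$ if $x\in B$, and $F(x,v):=0$ otherwise. This function is $C^m$ smooth, because the evaluation $(x,\psi)\mapsto\psi(x)$ is $C^m$ smooth on $B\times\Cm$. Indeed, the evaluation is linear in $\psi$, the mappings $(x,\psi)\mapsto\psi^{(i)}(x)$ are jointly continuous for $i\le m$, and $x\mapsto\delta_x\in(\Cm)^*$ is $C^{m-1}$ smooth by Taylor's formula. So all its partial derivatives of order at most $m$ exist and are continuous.

Consider the bilinear form $\langle v^*,\psi\rangle:=v^*(J\psi)$ on $Y_m^*\times\D$. By \eqref{eq:Q} and the inequality $k\le t_k^{-1}$, it satisfies (P1) and (P2) with $r=d=m+1$. The partial derivative $f(x):=D_vF(x,0)\in Y_m^*$ satisfies $\langle f(x),\psi\rangle=\psi(x)$ for $x\in K$.

Let $G_n$ be $C^{m+2}$ smooth near $K':=K\times\{0\}$, with $\|F'-G_n'\|_{K'}\to0$. The mappings $g_n(x):=D_vG_n(x,0)$ are $C^{m+1}$ smooth near $K$, and $\|f-g_n\|_K\to0$. By Lemma \ref{lem:key}, $\|g_n'\|_K\to\infty$, and hence $\|G_n''\|_{K'}\to\infty$.

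To obtain one space for all $m$, let $W$ be the direct sum of $X$ and the $c_0$-sum of the spaces $Y_m$. Compose $F$ with the projection onto $X\oplus Y_m$, and restrict the functions $G_n$ to this subspace.
\end{proof}

\begin{cor}
There is a separable Banach space $W$ with a $C^\infty$ smooth norm such that, whenever $2\le j\le m<\infty$, some $C^m$ smooth function $F:W\to\Real$ is not $C^j$-finely approximable by $C^\infty$ smooth functions. Moreover, the $C^\infty$ smooth functions, and in particular the continuous polynomials, are not dense in $C^j(W)$ for the topology of uniform convergence on compact sets of the derivatives of order at most $j$.
\end{cor}

\section{Smooth extension from compact sets}

We finish with two consequences for the extension problem. Let $A\subset X$ be closed. In the terminology of \cite{JS}, a mapping $f:A\to Z$ satisfies the \emph{mean value condition} for a continuous map $D:A\to\mathcal L(X,Z)$ if, for each $y\in A$, the Lipschitz constant of $f-D(y)$ on $A\cap B(y,s)$ tends to $0$ with $s$. Such a mapping has a $C^1$ smooth extension when $(X,Z)$ has both property (A) and the Lipschitz extension property. See \cite{JS} and \cite{JZ}; the second paper points out a gap in the first and gives a complete proof of this statement. It also shows that for many pairs the extension can be made $C^\infty$ smooth off $A$, in the spirit of \cite{Whitney}.

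The counterexample to extension in \cite{JS} comes from the lack of Lipschitz extensions. The net argument of that paper now gives an obstruction of another kind.

\begin{cor}
Let $(X,Z)$ be one of the pairs of Theorems \ref{thm:Lipschitz} and \ref{thm:fine}. For each of the following statements there are a compact set $A\subset X$, whose only accumulation point is $0$, and a Lipschitz mapping $F:X\to Z$ for which it holds.
\begin{enumerate}
\item[(i)] The Lipschitz constant of $F$ on $B(0,s)$ tends to $0$ with $s$, so that $F|_A$ satisfies the mean value condition for $D=0$. However, $F|_A$ has no $C^1$ smooth extension to $X$.
\item[(ii)] $F$ is $C^1$ smooth, but no $C^1$ smooth extension of $F|_A$ to $X$ is $C^2$ smooth on $X\setminus A$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $m=0$ for (i) and $m=1$ for (ii). For every $L$ there is a finite set $N\subset K$ such that no $L$-Lipschitz, $C^{m+1}$ smooth mapping $g:B\to Z$ agrees with $f_m$ on $N$. Indeed, if $g$ agrees with $f_m$ on a $\delta$-net of $K$, then $\|f_m-g\|_K\le(L+\Lip(f_m))\delta$. By Theorems \ref{thm:Lipschitz} and \ref{thm:fine}, this cannot happen for arbitrarily small $\delta$. Let $N_j$ be such a set for $L=j2^j+1$.

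Take points $p_j$ with $\|p_j\|=2^{-j}$ and put $r_j:=2^{-j-3}$. The balls $B(p_j,r_j)$ are pairwise disjoint. Define
\[
A:=\{0\}\cup\bigcup_{j\ge1}(p_j+r_jN_j),\qquad F(x):=\sum_{j\ge1}2^{-j}r_j\,f_m\Big(\frac{x-p_j}{r_j}\Big).
\]
The $j$-th term vanishes outside $B(p_j,r_j)$ and has Lipschitz constant $2^{-j}\Lip(f_m)$. So $F$ has the stated regularity in both cases.

Let $G$ be a $C^1$ smooth extension of $F|_A$. Since $G$ is Lipschitz near $0$, it is $j$-Lipschitz on $B(p_j,r_j)$ for some $j$. Then
\[
g(x):=2^jr_j^{-1}G(p_j+r_jx)
\]
is $C^1$ smooth and $j2^j$-Lipschitz on $B$, and it agrees with $f_m$ on $N_j$. In case (i) this contradicts the choice of $N_j$.

In case (ii), suppose that $G$ is $C^2$ smooth off $A$. Then $g$ is $C^2$ smooth on $B\setminus N_j$. For small $s>0$ put
\[
g_s(x):=g(x)+\sum_{p\in N_j}\beta\Big(\frac{x-p}{s}\Big)\big(g(p)+g'(p)(x-p)-g(x)\big).
\]
This mapping agrees with $g$ on $N_j$ and is affine near each point of $N_j$, so it is $C^2$ smooth on $B$. Since $\beta$ is Lipschitz and $g'$ is continuous, $\|g_s'-g'\|_B\to0$ as $s\to0$. Thus $g_s$ is $(j2^j+1)$-Lipschitz for small $s$, which again contradicts the choice of $N_j$.
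\end{proof}

\begin{thebibliography}{99}

\bibitem{AFGJL} D. Azagra, R. Fry, J. G\'omez Gil, J.A. Jaramillo and M. Lovo, \emph{$C^1$-fine approximation of functions on Banach spaces with unconditional basis}, Q. J. Math. \textbf{56} (2005), 13--20.

\bibitem{AFK} D. Azagra, R. Fry and L. Keener, \emph{Smooth extensions of functions on separable Banach spaces}, Math. Ann. \textbf{347} (2010), 285--297.

\bibitem{BF} R. Bonic and J. Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. \textbf{15} (1966), 877--898.

\bibitem{Davie} A.M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{Enflo} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{Fry} R. Fry, \emph{Approximation by $C^p$-smooth, Lipschitz functions on Banach spaces}, J. Math. Anal. Appl. \textbf{315} (2006), 599--605; corrigendum, ibid. \textbf{348} (2008), 571.

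\bibitem{GK} G. Godefroy and N.J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{HJ} P. H\'ajek and M. Johanis, \emph{Smooth approximations}, J. Funct. Anal. \textbf{259} (2010), 561--582.

\bibitem{HJbook} P. H\'ajek and M. Johanis, \emph{Smooth Analysis in Banach Spaces}, De Gruyter, Berlin (2014).

\bibitem{JS} M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez, \emph{On smooth extensions of vector-valued functions defined on closed subsets of Banach spaces}, Math. Ann. \textbf{355} (2013), 1201--1219.

\bibitem{Johanis} M. Johanis, \emph{Approximation of Lipschitz mappings}, Serdica Math. J. \textbf{29} (2003), 141--148.

\bibitem{JZ} M. Johanis and L. Zaj\'{\i}\v{c}ek, \emph{On $C^1$ Whitney extension theorem in Banach spaces}, arXiv:2403.14317.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin (1977).

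\bibitem{Moulis} N. Moulis, \emph{Approximation de fonctions diff\'erentiables sur certains espaces de Banach}, Ann. Inst. Fourier (Grenoble) \textbf{21} (4) (1971), 293--345.

\bibitem{NS} A.S. Nemirovskii and S.M. Semenov, \emph{On polynomial approximation of functions on Hilbert space}, Math. USSR-Sb. \textbf{21} (1973), 255--277.

\bibitem{Terzioglu} T. Terzio\u{g}lu, \emph{A characterization of compact linear mappings}, Arch. Math. (Basel) \textbf{22} (1971), 76--78.

\bibitem{Wang} Z. Wang, \emph{Whitney-type real-analytic approximation on Banach spaces I: The $C^0$ and $C^1$ cases}, arXiv:2611.12181.

\bibitem{Whitney} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
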